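# Stable solitons with any number of nodes in a self-defocusing trap with fractional diffraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional fractional nonlinear Schrödinger equation with the self-defocusing coefficient $\cosh^2x$. Earlier computations indicated that its fundamental solitons are stable in only part of the plane of the Lévy index $\alpha$ and power $P$, and that states with two or more nodes are always unstable. We prove that, for every $\alpha\in(0,2]$ and every $n$, there is an $n$-node soliton which is spectrally stable at all sufficiently low powers. No nonresonance condition is required. For $\alpha<2$ we also find the asymptotic boundaries and growth rates of the instability tongues which reach $P=0$, and show that every excited family has such a tongue. The fundamental soliton is proved to be spectrally and orbitally stable for all $\alpha$ and $P$.

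## 1. Introduction

Replacing the kinetic energy in the Schrödinger equation by a fractional power of the Laplacian gives Laskin's quantum mechanics of Lévy flights [1]. Longhi showed how the same operator may be emulated in optics [2], where it is natural to add a Kerr nonlinearity.

A uniform defocusing medium has no bright solitons. Borovkova et al. [3] found that such solitons appear when the defocusing grows fast enough away from the center. For ordinary diffraction, existence and nodal properties of solutions to equations of this type had been studied in bifurcation theory [4,5]. The stability of the excited states has been examined numerically. In particular, for ordinary diffraction and anti-Gaussian profiles, stability windows were found for states with up to about ten nodes [3,6].

Dos Santos, Malomed and Cardoso [7] introduced the fractional version of the model, with the profile $\cosh^2x$. They reported partial stability regions for the fundamental and dipole states, and none for higher states.

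Our objective is to prove that states of all orders have stability intervals in this model, at every Lévy index. To our knowledge, this has not been proved even for ordinary diffraction. The usual approach to excited states starts from the levels of a linear trap and looks for collisions of eigenvalues with opposite Krein signatures [8,9]. Here there is no linear trap. We show that a weak beam creates a wide box with nonlinear walls, and that the walls detune every exact resonance of the box by more than they couple it.

Section 2 sets up the problem. Section 3 states and proves the results, and Section 4 concludes. Facts about the limiting linear problem are collected in the Appendix.

## 2. The model

The field obeys

$$iU_z=\tfrac12AU+\eta(x)|U|^2U,\qquad A=(-\partial_x^2)^{s},\quad s=\alpha/2\in(0,1],\quad \eta=\cosh^2x. \tag{1}$$

For $\alpha<2$,

$$Af(x)=c_\alpha\,\mathrm{p.v.}\!\int\frac{f(x)-f(\xi)}{|x-\xi|^{1+\alpha}}\,d\xi,\qquad c_\alpha>0. \tag{2}$$

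We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product. Operators are understood through their quadratic forms. On $\mathcal X=H^s\cap L^4(\eta\,dx)$, the power and energy are

$$P=\|U\|^2,\qquad E(U)=\tfrac12\langle AU,U\rangle+\tfrac12\int\eta|U|^4 .$$

The Cauchy–Schwarz inequality gives

$$\int_{|x|>R}|U|^2\le\Big(\int\eta|U|^4\int_{|x|>R}\eta^{-1}\Big)^{1/2}\le\sqrt{8E}\,e^{-R}, \tag{3}$$

so $\mathcal X$ embeds compactly in $L^2$.

Solitons are solutions $U=e^{ibz}u(x)$ with real $u\in\mathcal X$, so that

$$bu+\tfrac12Au+\eta u^3=0. \tag{4}$$

Perturbations proportional to $e^{i\Omega z}$ satisfy

$$\mathcal L_+v=\Omega w,\quad \mathcal L_-w=\Omega v,\qquad \mathcal L_-=\tfrac12A+b+\eta u^2,\quad \mathcal L_+=\mathcal L_-+2\eta u^2, \tag{5}$$

with $v,w$ in the form domain $H^s\cap L^2(\eta u^2dx)$. This is the eigenvalue problem of Ref. [7], written for the sum and difference of its components. As there, the soliton is *spectrally stable* if no eigenmode grows, that is, if every eigenvalue $\Omega$ is real.

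Equations (5) give $\langle\mathcal L_+v,v\rangle+\langle\mathcal L_-w,w\rangle=2\Omega\operatorname{Re}\langle v,w\rangle$. Hence a nonreal $\Omega$ requires

$$\operatorname{Re}\langle v,w\rangle=0,\qquad \langle\mathcal L_+v,v\rangle+\langle\mathcal L_-w,w\rangle=0. \tag{6}$$

For small $P$, let $L\sim\frac12\ln(1/P)$ be the large root of $P=2L^{1+\alpha}e^{-2L}$. Put

$$x=Ly,\qquad u=\sqrt{P/L}\;q(y),\qquad \Lambda=-2L^\alpha b,\qquad \omega=2L^\alpha\Omega .$$

Then Eqs. (4) and (5) become

$$Aq+gq^3=\Lambda q,\qquad \|q\|=1,\qquad g=4L^{2\alpha}e^{-2L}\cosh^2(Ly), \tag{7}$$

$$(H^+-\Lambda)v=\omega w,\qquad (H^--\Lambda)w=\omega v, \tag{8}$$

where

$$V=gq^2,\qquad H^-=A+V,\qquad H^+=A+3V .$$

The ratio of $g$ to $L^{2\alpha}e^{2L(|y|-1)}$ lies between 1 and 4. This suggests a box $I=(-1,1)$. Let $A_I$ be the operator defined by the form $\langle Af,f\rangle$ on functions $f\in H^s$ vanishing outside $I$.

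**Lemma 1.** *The eigenvalues $\lambda_0<\lambda_1<\cdots$ of $A_I$ are positive and simple, and $(j\pi/2)^\alpha\le\lambda_j\le((j+1)\pi/2)^\alpha$. The normalized eigenfunction $\varphi_j$ has parity $(-1)^j$ and exactly $j$ zeros in $I$, all simple. Its sign can be chosen so that*

$$\lim_{y\uparrow1}\frac{\varphi_j(y)}{(1-y)^s}=\frac{\sqrt{s\lambda_j}}{\Gamma(1+s)}. \tag{9}$$

*On the whole line, $(A-\lambda_j)\varphi_j=-f_j$. For $\alpha=2$, $f_j=\sqrt{\lambda_j}\,(\delta_1+(-1)^j\delta_{-1})$. For $\alpha<2$,*

$$f_j(y)=c_\alpha\mathbf 1_{|y|>1}\int_I\frac{\varphi_j(\xi)\,d\xi}{|y-\xi|^{1+\alpha}}. \tag{10}$$

*In the latter case $M_j(t)=\int\varphi_je^{ty}dy$ is positive for $t>0$, with $M_j(0)>0$ for even $j$ and $M_j'(0)>0$ for odd $j$.*

The proof and sources are given in the Appendix.

## 3. Analytical results

**Theorem 1.** *For all $\alpha\in(0,2]$ and $P>0$, there is exactly one positive soliton $u_0$ of power $P$. It is spectrally stable. It is also orbitally stable: for every $\kappa>0$ there is $\delta>0$ such that $\|U(0)-u_0\|_{\mathcal X}<\delta$ implies*

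$$\sup_z\inf_\theta\|U(z)-e^{i\theta}u_0\|_{\mathcal X}<\kappa$$

*for every weak solution of Eq. (1) which conserves power and satisfies $E(U(z))\le E(U(0))$.*

Such solutions exist globally for every input in $\mathcal X$, by Galerkin approximation and the compact embedding. Our main result is the next theorem.

**Theorem 2.** *For every $\alpha\in(0,2]$ and $n\ge0$ there is $P_n(\alpha)>0$ such that, for $0<P<P_n(\alpha)$, Eq. (4) has a spectrally stable solution $u_n$ of power $P$, with parity $(-1)^n$ and exactly $n$ zeros. As $P\to0$, one has $q\to\varphi_n$ in $L^2$ and $\Lambda\to\lambda_n$. For any fixed $K$ and sufficiently small $P$, every real soliton with $\Lambda\le K$ is one of the $\pm u_n$.*

To describe the dependence on $\alpha$, fix $n$. Call a pair $j>n>k\ge0$ *resonant at $\alpha_0$* if $j\equiv k\pmod2$ and $\lambda_j+\lambda_k=2\lambda_n$ at $\alpha_0$. For such a pair define

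$$d_{jk}=\frac{2L}{\alpha}\big[2\lambda_n(\alpha)-\lambda_j(\alpha)-\lambda_k(\alpha)\big],\qquad J_{jk}=\Big[\big(\sqrt{\lambda_j}-\sqrt{\lambda_k}\big)^2,\ \big(\sqrt{\lambda_j}+\sqrt{\lambda_k}\big)^2\Big],$$

where $J_{jk}$ is evaluated at $\alpha_0$.

**Theorem 3.** *Let $(\alpha,P)\to(\alpha_0,0)$ along a sequence, with $0<\alpha_0<2$. The existence, nodal and uniqueness statements of Theorem 2 hold along it. Suppose that $d_{jk}$ has a limit in $[-\infty,\infty]$ for each resonant pair.*

*(a) If no such limit belongs to its interval $J_{jk}$, then $u_n$ is eventually spectrally stable.*

*(b) If one limit $d$ is interior to $J_{jk}$, then $u_n$ eventually has an oscillatory instability, with growth rate*

$$|\operatorname{Im}\Omega|=\frac{\alpha+o(1)}{8L^{1+\alpha}}\sqrt{4\lambda_j\lambda_k-(d-\lambda_j-\lambda_k)^2}. \tag{11}$$

*(c) For every $n\ge1$, case (b) occurs at some $\alpha_0\in(0,2)$. Thus $P_n(\alpha)$ cannot be chosen bounded away from zero near that $\alpha_0$.*

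### 3.1. The fundamental state

*Proof of Theorem 1.* By the compact embedding, $E$ has a minimizer $u$ at fixed $P$. We may take $u\ge0$, since $E(|U|)\le E(U)$. It solves Eq. (4).

Now let $u$ be any nonnegative solution of power $P$. The semigroup of $\mathcal L_-$ improves positivity, and $\mathcal L_-u=0$. The Perron–Frobenius theorem gives $u>0$, $\mathcal L_-\ge0$ and $\ker\mathcal L_-=\mathbb Cu$. For $\|U\|^2=P$, direct expansion gives

$$E(U)-E(u)=\langle\mathcal L_-U,U\rangle+\tfrac12\int\eta\,(|U|^2-u^2)^2 .$$

The minimizers are therefore exactly $e^{i\theta}u$, which proves uniqueness. For nonreal $\Omega$, Eq. (6) forces $v=0$, and then $w=0$. This proves spectral stability.

Orbital stability follows by the argument of Cazenave and Lions [10]. Suppose $U_m(0)\to u$ in $\mathcal X$, and take arbitrary $z_m$. A subsequence of $U_m(z_m)$ converges weakly in $\mathcal X$ and strongly in $L^2$ to a minimizer. Both terms of $E$ must then converge, so the convergence is strong in $\mathcal X$. ∎

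The fundamental-state instabilities reported in Ref. [7], for example at $\alpha=1.6$ and $P>2.8$, are therefore not properties of Eq. (1).

### 3.2. Low-power states

From now on we follow a sequence with $L\to\infty$. Either $\alpha\to\alpha_0\in(0,2)$, which we call the *fractional case*, or $\alpha\equiv\alpha_0=2$, the *classical case*. Estimates hold for all sufficiently late terms. The symbols $\lambda_j,\varphi_j,A_I$ refer to $\alpha_0$, while $\lambda_j(\alpha),\varphi_j^\alpha,f_j^\alpha$ refer to the running index.

We use two standard facts. First, if $W\ge0$, $(A+W)\psi=\mu\psi$, $\|\psi\|=1$ and $\mu\le C$, then $|\psi|\le e^\mu e^{-A}|\psi|$. Thus $\psi$ is uniformly bounded and tends to zero at infinity. Second, by interior regularity [11], solutions of Eq. (7) and eigenfunctions of $H^\pm$ are smooth. When their eigenvalues are bounded, their derivatives are uniformly bounded on compact subsets of $I$. Hence $L^2$ convergence implies $C^1$ convergence there.

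Call a sequence of locally bounded potentials $W\ge0$ *confining* if $W\to0$ locally uniformly in $I$ and, for every $\delta>0$,

$$\int_{|y|>1+\delta}|f|^2\le o(1)\,\langle(A+W)f,f\rangle\quad\text{uniformly in }f .$$

**Lemma 2.** *Let $W$ be confining. Sequences with $\langle(A+W+1)f,f\rangle\le C$ are precompact in $L^2$, and their limits lie in the form domain of $A_I$. Moreover, $(A+W+1)^{-1}\to(A_I+1)^{-1}\oplus0$ in norm.*

*Proof.* The first statement follows from Rellich's theorem, the tail bound, and Fatou's lemma in Fourier space. If $F$ converges weakly in $L^2$, that statement applies to $f=(A+W+1)^{-1}F$. Testing with $C_c^\infty(I)$, a form core for $A_I$, identifies the strong limit of $f$. Since the limiting resolvent is compact, this implies norm convergence. ∎

The same proof, with $W=0$ in $I$ and $W=\infty$ outside, shows that $\lambda_j(\alpha)$ and $\varphi^\alpha_j$ are continuous in $\alpha\in(0,2]$.

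**Lemma 3.** *Every sequence of real solutions of Eq. (7) with bounded $\Lambda$ has a subsequence on which $(q,\Lambda)\to(\pm\varphi_m,\lambda_m)$ for some $m$, and $G:=\int gq^4\to0$. For each $n$ there are solutions of parity $(-1)^n$ with $(q,\Lambda)\to(\varphi_n,\lambda_n)$.*

*Proof.* We have $\Lambda=\langle Aq,q\rangle+G$. The first inequality of (3), with $g$ in place of $\eta$, gives compactness as in Lemma 2. The limit is a normalized eigenfunction of $A_I$. Since $\Lambda\to\lambda_m\le\liminf\langle Aq,q\rangle$, we get $G\to0$.

Consider $\mathcal E(q)=\langle Aq,q\rangle+G/2$ on the real functions of parity $(-1)^n$ with $\|q\|=1$. It is even and bounded below. It satisfies the Palais–Smale condition, by the compact embedding and the inequality $(a^3-b^3)(a-b)\ge(a-b)^4/4$. Its Ljusternik–Schnirelmann value $c$ over symmetric sets of genus at least $i=\lfloor n/2\rfloor+1$ is therefore critical [12].

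Spheres in $i$-dimensional subspaces of $C_c^\infty(I)$ give $\limsup c\le\lambda_n$. Every set of genus at least $i$ contains a point orthogonal to the first $i-1$ eigenfunctions of this parity. Compactness and lower semicontinuity then give $\liminf c\ge\lambda_n$. The critical point has $\Lambda\le2c$, so the first part applies and gives $m=n$. ∎

These solutions define $u_n$, and $q$ denotes them below. The next step is to show that the potential created by the beam itself is confining.

**Lemma 4.** *One has*

$$|q(y)|\le C\min\{1,e^{-2L(|y|-1)/3}\}. \tag{12}$$

*Fix $0<\delta\le1$. In the fractional case, $q>0$ and $V\ge L^{10}$ on $[1+\delta,\infty)$. In the classical case,*

$$\int_{|y|>1+\delta}|f|^2\le C_\delta L^{-2}\langle H^-f,f\rangle. \tag{13}$$

*In particular, $V$ and $3V$ are confining.*

*Proof.* Put $\gamma=L^{-2\alpha}g$ and $h=M(1+\gamma)^{-1/3}$, with a constant $M\ge2\|q\|_\infty$. Since $|h|\le M$ and $|h''|\le CL^2$, we have $|Ah|\le CL^\alpha$. At a positive maximum of $q-h$ we would have $\gamma\ge1$ and

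$$\tfrac12M^3L^{2\alpha}\le gq^3=\Lambda q-Aq\le\Lambda q-Ah\le CL^\alpha ,$$

which is impossible. The same applies to $-q$, proving (12).

*Fractional case.* Let $y_0=1+D$ with $D\ge\delta$. Split $q=q_{\rm in}+q_{\rm out}$, where $q_{\rm in}=q\mathbf 1_{|y|<1+D/2}$. By (12), $|q_{\rm out}|\le m:=Ce^{-LD/3}$.

Let $0\le\zeta\le1$ be a translate of a fixed smooth bump, supported within $\delta/4$ of $y_0$, with $\zeta(y_0)=1$. The function $q_{\rm out}-3m\zeta$ has a global minimum at some $y_1\in\operatorname{supp}\zeta$. There

$$q(y_1)\le q(y_0),\qquad Aq_{\rm out}(y_1)\le Cm .$$

Let $\ell\in\{0,1\}$ be the remainder of $n$ modulo 2. By Lemma 1,

$$\int\frac{\varphi_n(\xi)\,d\xi}{(y_1-\xi)^{1+\alpha}}=\frac1{\Gamma(1+\alpha)}\int_0^\infty t^\alpha e^{-ty_1}M_n(t)\,dt\ge c\,y_1^{-1-\alpha-\ell}.$$

Replacing $\varphi_n$ by $q_{\rm in}$ changes the left side by at most

$$Cy_1^{-1-\alpha-\ell}\int(1+|\xi|)\,|q-\varphi_n|\,d\xi=o(1)\,y_1^{-1-\alpha-\ell}.$$

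Here we used $y_1-\xi\ge c_\delta y_1$ and, for odd $n$, subtracted the value of the kernel at $\xi=0$. Thus $-Aq_{\rm in}(y_1)\ge cy_0^{-4}$, and Eq. (7) gives

$$gq^3(y_1)\ge cy_0^{-4}-Cm\ge \tfrac c2y_0^{-4}.$$

Consequently, uniformly in $D\ge\delta$,

$$q(y_0)\ge c\,y_0^{-4/3}g(y_0+\delta/4)^{-1/3},\qquad V(y_0)\ge c\,y_0^{-8/3}e^{LD/3}\ge L^{10}. \tag{14}$$

*Classical case.* Put $\kappa=\delta/7$, and suppose $V\le\kappa^2L^2$ on $[0,1+\delta]$. Then $N=(q'^2+\kappa^2L^2q^2)^{1/2}$ satisfies $N'\ge-\kappa LN$ and $N(0)\ge c$. Hence $N\ge ce^{-2\kappa L}$ on that interval. But (12) and the mean value theorem give a point of $[1+\delta/2,1+\delta]$ with $N\le CLe^{-L\delta/3}$, a contradiction.

Therefore $Z=\sqrt g\,q/L$, viewed as a function of $x=Ly$, has $|Z(x_1)|=\kappa$ for some $x_1\in[L/2,(1+\delta)L]$. It satisfies

$$Z''-2\tanh x\,Z'+aZ-Z^3=0,\qquad a=2\tanh^2x-1+\Lambda/L^2 ,$$

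with $3/4\le a\le2$ for $x\ge L/2$. On this half-line $|Z|\le2$. Indeed, $Z(L/2)$ is small, and a solution with $|Z|>2$ and $ZZ'\ge0$ at some point blows up at finite $x$.

The quantity $Z'^2/2+aZ^2/2-Z^4/4$ has derivative $2\tanh x\,Z'^2+a'Z^2/2\ge0$. Hence $Z^2+Z'^2\ge\kappa^2/4$ for $x\ge x_1$. Since $Z$ solves a linear equation with bounded coefficients, $\int Z^2dx\ge c$ on each unit interval beyond $x_1$. On each such interval,

$$\int|f|^2dx\le C\int(|f_x|^2+Z^2|f|^2)\,dx .$$

Summing and rescaling gives (13). ∎

For $\alpha<2$, bounds (12) and (14) show that these solitons decay as $e^{-2|x|/3}$, up to algebraic factors. This is slower than the Thomas–Fermi law $e^{-|x|}$ used in Ref. [7].

*Uniqueness.* Let $(\bar q,\bar\Lambda)$ be another real solution tending to $(\varphi_n,\lambda_n)$, with $\bar q\ne q$. The function $r=(\bar q-q)/\|\bar q-q\|$ satisfies

$$(A+W-\Lambda)r=\beta\bar q,\qquad W=g(q^2+q\bar q+\bar q^2)\ge\tfrac34V,$$

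for a scalar $\beta$. The potential $W$ is confining. Testing with a fixed function in $C_c^\infty(I)$ which is not orthogonal to $\varphi_n$ shows that $\beta$ is bounded.

Lemma 2 gives a limit with $\|r\|=1$ and $(A_I-\lambda_n)r=\beta\varphi_n$. Hence $\beta=0$ and $r=\pm\varphi_n$. This contradicts $\bar q-q\perp\bar q+q$. Together with Lemma 3, this proves the uniqueness statements.

### 3.3. The modes near the walls

By Lemma 2, $H^\pm$ have simple eigenvalues $\Lambda_j^\pm\to\lambda_j$, with normalized eigenfunctions $\psi_j^\pm\to\varphi_j$ of parity $(-1)^j$. Moreover $\psi_0^\pm>0$, $q=\psi_n^-$ and $\Lambda=\Lambda_n^-$. Each $\psi=\psi_j^\pm$ satisfies, for fixed $\delta>0$,

$$\int_{|y|<2}V|\psi|\le C,\qquad \sup_{|y|\ge1+\delta}|\psi|+\int_{|y|\ge1+\delta}V\psi^2=o(1/L). \tag{15}$$

The first bound follows by testing Kato's inequality $A|\psi|+V|\psi|\le C|\psi|$ with a fixed cutoff. For the second, take a smooth $\chi$ equal to 0 for $|y|\le1+\delta/2$ and to 1 for $|y|\ge1+\delta$.

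In the classical case, (13) gives

$$\langle H^\pm\chi\psi,\chi\psi\rangle=\Lambda_j^\pm\|\chi\psi\|^2+\|\chi'\psi\|^2\le CL^{-2}.$$

Applying (13) again gives $\|\chi\psi\|\le CL^{-2}$. Thus $\|\chi\psi\|_\infty^2\le\|\chi\psi\|\,\|(\chi\psi)'\|\le CL^{-3}$.

In the fractional case, $\|\chi'\psi\|^2$ is replaced by

$$\frac{c_\alpha}2\iint\psi(y)\psi(\xi)\frac{(\chi(y)-\chi(\xi))^2}{|y-\xi|^{1+\alpha}}\,dy\,d\xi\le C\|\psi\|_{L^2(\operatorname{supp}\chi)}\le CL^{-5}.$$

For the supremum, maximize $\pm\psi+3\|\psi\|_\infty\zeta$, with $\zeta$ as in Lemma 4. At the maximum point $y_1$ we have $\pm\psi(y_1)\ge\pm\psi(y_0)$ and $\pm A\psi(y_1)\ge-C$. The eigenvalue equation then gives $|\psi(y_0)|\le CL^{-10}$. This proves (15).

The next lemma says that all modes have the same shape near a wall. It allows us to proceed without solving the nonlinear boundary layer.

**Lemma 5.** *Put $\tau_j=\sqrt{\lambda_j/\lambda_0}$. For every $\kappa>0$ there is $\delta>0$ such that, eventually,*

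$$|\psi_j^\pm-\tau_j\psi_0^\pm|\le\kappa(\psi_0^\pm+1/L),\qquad|\varphi_j^\alpha-\tau_j\varphi_0^\alpha|\le\kappa\varphi_0^\alpha\qquad\text{on }[1-\delta,\infty). \tag{16}$$

*Moreover, $q$ has exactly $n$ zeros.*

*Proof.* Drop the superscript $\pm$, and put $r=\psi_j-\tau_j\psi_0$ and $h_0=\psi_0+1/L$.

*Fractional case.* We first record a minimum principle. Let uniformly bounded continuous functions $h$ converge locally uniformly in $I$ to a function which is at least $c(1-y)^{\alpha_0/2}$ on $[1-\delta,1)$. Suppose that $h$ has a nonpositive minimum over $[1-\delta,\infty)$ at points $y_*\to1$, and is smooth near $y_*$. Then Eq. (2) gives, for every $0<\delta'<\delta$,

$$\limsup Ah(y_*)\le C_\delta-c\int_{1-\delta}^{1-\delta'}(1-\xi)^{-1-\alpha_0/2}\,d\xi .$$

Hence $Ah(y_*)\to-\infty$.

Apply this to $h=\kappa h_0\pm r$, whose limit has the required lower bound by (9). If $h$ had a negative minimum along a subsequence, interior convergence and (15) would force $y_*\to1$. But at that point $Ah\ge Hh\ge-C$, a contradiction.

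The same argument applies to $h=\kappa\varphi_0^\alpha\pm(\varphi_j^\alpha-\tau_j\varphi_0^\alpha)$, whose negative minima must lie in $I$. It also applies to $h=q$, by the positivity in Lemma 4, and shows that $q>0$ on $[1-\delta,\infty)$. Parity, interior $C^1$ convergence and Lemma 1 now give exactly $n$ zeros.

*Classical case.* The node count is Sturm's theorem for $H^-$, and the second inequality in (16) follows from (9).

Let $\mathcal G$ be the Dirichlet Green function of $H$ on $(1-\delta,1+\delta)$. Since $Hh_0\ge0$, the maximum principle gives

$$\mathcal G(y,\xi)\le\mathcal G(\xi,\xi)\frac{h_0(y)}{h_0(\xi)}\le\frac\delta2\,\frac{h_0(y)}{h_0(\xi)}.$$

Let $\beta=\max|r|/h_0$ on this interval. Since $Hr=\Lambda_jr+\tau_j(\Lambda_j-\Lambda_0)\psi_0$, we have $|Hr|\le C(\beta+1)h_0$. For small $\delta$, (9) and (15) give $|r|\le\kappa h_0/2$ at both endpoints. Therefore $\beta\le\kappa/2+C\delta^2(\beta+1)$, and so $\beta\le\kappa$ for small $\delta$. Beyond $1+\delta$ we use (15). ∎

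Taking $\kappa=1/2$ and using parity, we obtain a fixed $\delta_1>0$ such that

$$|\psi_j^\pm|\le C(\psi_0^\pm+1/L),\qquad\psi_0^-\le2|q|+1/L\qquad(|y|\ge1-\delta_1). \tag{17}$$

### 3.4. Shifts and couplings of the levels

**Lemma 6.** *Put $\varepsilon=\alpha/L$. There is $\theta=O(\varepsilon)$, independent of $j$, such that for fixed $j\equiv k\pmod 2$,*

$$(\Lambda_j^+-\Lambda_k^-)\langle\psi_j^+,\psi_k^-\rangle=2\int V\psi_j^+\psi_k^-=\varepsilon\sqrt{\lambda_j\lambda_k}+o(\varepsilon), \tag{18}$$

$$\|\psi_j^+-\psi_j^-\|^2=o(\varepsilon), \tag{19}$$

$$\Lambda_j^-=\lambda_j(\alpha)+\theta\lambda_j+o(\varepsilon). \tag{20}$$

*Proof.* The first equality in (18) expresses $H^+-H^-=2V$. We repeatedly use that $V$ is exponentially small on compact subsets of $I$.

*Step 1: a dilation identity.* We claim that $D=yq'$ is in the form domain and satisfies

$$(H^+-\Lambda)D=\alpha\Lambda q-(\alpha+2Ly\tanh Ly)Vq. \tag{21}$$

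For $1<\sigma<1.1$ put $q_\sigma(y)=q(\sigma y)$, $g_\sigma(y)=g(\sigma y)$ and $D_\sigma=(q_\sigma-q)/(\sigma-1)$. Then

$$\big[A+\sigma^\alpha g_\sigma(q_\sigma^2+q_\sigma q+q^2)-\Lambda\big]D_\sigma=\frac{(\sigma^\alpha-1)\Lambda q_\sigma-(\sigma^\alpha g_\sigma-g)q^3}{\sigma-1}.$$

The potential on the left is at least $\frac34g_\sigma q^2\ge\frac34V$. At fixed $L$, the last term on the right is bounded by $C_L(1+|y|)g_\sigma|q|^3$, and $\int(1+y^2)g_\sigma q^4$ is bounded by (12). Also by (12), $\widehat D_\sigma$ is uniformly bounded on bounded frequency sets. Hence

$$\|D_\sigma\|^2\le R^{-\alpha}\langle AD_\sigma,D_\sigma\rangle+C_R\qquad(R>0). \tag{22}$$

Testing with $D_\sigma$ therefore bounds it in the form domain. Letting $\sigma\downarrow1$ proves (21).

Test (21) with $q$. The left side equals $2\int VqD=\frac12\int yg\,(q^4)'$. Integration by parts gives

$$L\int y\tanh(Ly)\,Vq^2=\alpha\Lambda+(\tfrac12-\alpha)G .$$

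With (12), this yields $\int(1+y^2)Vq^2=O(1/L)$. Testing (21) with $D$, and using (22) for $D$, now gives $\|D\|^2=O(L)$.

*Step 2: proof of (18).* By (15) and (17),

$$\int V(\psi_0^-)^2\le2\,G^{1/2}\Big(\int V(\psi_0^-)^2\Big)^{1/2}+\frac CL ,$$

so $\int V(\psi_0^-)^2=O(1/L)$. The variational principle gives

$$2\int V(\psi_0^+)^2\le\Lambda_0^+-\Lambda_0^-\le2\int V(\psi_0^-)^2 .$$

Using (15) and (17) again, we obtain

$$\int V(\psi_j^\pm)^2=O(1/L),\qquad\Lambda_j^+-\Lambda_j^-=O(1/L). \tag{23}$$

The integrand in (18) is even. On $y>0$, replace its two eigenfunctions successively by $\tau_j\psi_0^+$ and $\tau_k\psi_0^-$. By (15), (16) and (23), the error is at most $C\kappa/L+o(1/L)$, with $C$ independent of $\kappa$. Thus

$$\int V\psi_j^+\psi_k^-=\tau_j\tau_k\int V\psi_0^+\psi_0^-+o(1/L).$$

To find the common factor, test (21) with $\psi_n^+$. The left side is $(\Lambda_n^+-\Lambda)\langle D,\psi_n^+\rangle=O(L^{-1/2})$. By (12), the weighted integral on the right concentrates at $y=\pm1$. Hence $2L\int Vq\psi_n^+=\alpha\lambda_n+o(1)$, which proves (18).

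*Step 3: proof of (19).* The difference $r=\psi_j^+-\psi_j^-$ satisfies

$$(H^+-\Lambda_j^+)r=(\Lambda_j^+-\Lambda_j^--2V)\psi_j^- .$$

Suppose $\|r\|\ge cL^{-1/2}$ along a subsequence. Testing with $r$ and using (23) shows that Lemma 2 applies to $r/\|r\|$. The right side, divided by $\|r\|$, tends to zero locally in $I$. The limit is therefore $\pm\varphi_j$, which contradicts $r\perp\psi_j^++\psi_j^-$.

*Step 4: proof of (20).* Let $\tilde\varphi_j,\tilde f_j$ be the convolutions of $\varphi_j^\alpha,f_j^\alpha$ with a standard even mollifier supported in $(-1/L,1/L)$. Testing the equation for $\psi_j^-$ with $\tilde\varphi_j$ gives

$$(\Lambda_j^--\lambda_j(\alpha))\langle\psi_j^-,\tilde\varphi_j\rangle=B_j:=\int\psi_j^-(V\tilde\varphi_j-\tilde f_j),\qquad\langle\psi_j^-,\tilde\varphi_j\rangle\to1 .$$

Since $A(1-y^2)_+^s=\Gamma(1+\alpha)$ in $I$, comparison gives $\varphi_0^\alpha\le C(1-|y|)_+^s$. The formulas for $f_0$ in Lemma 1 then yield

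$$\tilde\varphi_0\le C(1+1/L-|y|)_+^s,\qquad0\le\tilde f_0\le CL^s\mathbf 1_{|y|\ge1-1/L},\qquad\int\tilde f_0\le C .$$

Direct integration gives

$$\int g\tilde\varphi_0^4\le\frac CL,\qquad\int g\tilde\varphi_0^2\le CL^{\alpha-1},\qquad\int g^{-1/3}\tilde f_0^{4/3}\le\frac CL .$$

Set $m=V\tilde\varphi_0+\tilde f_0$. Hölder's inequality and $G=O(1/L)$ give

$$\int m\le C,\qquad\int|q|\,m\le G^{3/4}\Big(\int g\tilde\varphi_0^4\Big)^{1/4}+G^{1/4}\Big(\int g^{-1/3}\tilde f_0^{4/3}\Big)^{3/4}\le\frac CL .$$

By (17), it follows that

$$\int(\psi_0^-+1/L)\,m\le C/L. \tag{24}$$

In particular, $B_0=O(1/L)$.

By (16) and interior convergence, $|\varphi_j^\alpha|\le C\varphi_0^\alpha$, and so $|f_j^\alpha|\le Cf_0^\alpha$. In the fractional case, (10) and (16) give $|f_j^\alpha-\tau_jf_0^\alpha|\le\kappa f_0^\alpha+C_\delta$ for $y>1$. For each small fixed $\delta'$, (9) and (10) eventually give $f_0^\alpha\ge c\,\delta'^{-\alpha_0/2}$ on $(1,1+\delta')$. We can therefore absorb $C_\delta$ near $y=1$. In the classical case, $f_j=\tau_jf_0$ on $y>0$.

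In both cases, on a fixed neighborhood of $y=1$ depending on $\kappa$,

$$\big|(V\tilde\varphi_j-\tilde f_j)-\tau_j(V\tilde\varphi_0-\tilde f_0)\big|\le2\kappa m .$$

The rest of the half-line contributes $o(1/L)$ to $B_j$, by (15). Using (16), (24) and parity, we conclude that $B_j=\tau_j^2B_0+o(1/L)$. This is (20), with $\theta=B_0/\lambda_0$. ∎

### 3.5. Stability and the instability tongues

*Proof of Theorems 2 and 3.* Existence, uniqueness and the node count have been established. It remains to analyze Eq. (8).

*Step 1: instability requires a resonance.* Suppose that Eq. (8) has a nonreal eigenvalue along a subsequence. Choose an eigenvector of definite parity, with $\|v\|^2+\|w\|^2=1$. By (6), $\|v\pm w\|=1$, and Lemma 2 applies to $v$ and $w$. Pass to strong limits $v_\infty,w_\infty$. Testing with $C_c^\infty(I)$ shows that $\omega$ has a finite limit $\omega_0$, and that

$$(A_I-\lambda_n)(v_\infty\pm w_\infty)=\pm\omega_0(v_\infty\pm w_\infty).$$

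Thus $\omega_0$ is real. Changing the signs of $\omega$ and $w$ if necessary, assume $\omega_0\ge0$. For some $j\equiv k\pmod2$ we then have

$$\omega_0=\lambda_j-\lambda_n=\lambda_n-\lambda_k,\qquad v_\infty=X\varphi_j+Y\varphi_k,\qquad w_\infty=X\varphi_j-Y\varphi_k, \tag{25}$$

with $|X|=|Y|=1/2$.

The case $\omega_0=0$ is impossible. Let $q^\perp$ be the part of $q$ orthogonal to $\psi_n^+$, and put

$$p=\langle q,\psi_n^+\rangle\psi_n^++(\Lambda_n^+-\Lambda)(H^+-\Lambda)^{-1}q^\perp ,$$

where the inverse is taken on $(\psi_n^+)^\perp$. Then $p\to\varphi_n$ and $(H^+-\Lambda)p=(\Lambda_n^+-\Lambda)q$. Since $\omega\ne0$, Eq. (8) gives first $v\perp q$ and then $w\perp p$. Both limits are thus orthogonal to $\varphi_n$, which excludes $j=k=n$. Hence $(j,k)$ is a resonant pair.

*Step 2: reduction at a resonance.* Now take any normalized eigenvectors with $\omega\to\omega_0=\lambda_j-\lambda_n$, where $(j,k)$ is resonant. By Eq. (8) and Lemma 2, a subsequence has a limit of the form (25), with $(X,Y)\ne(0,0)$.

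Let $\Pi^\pm$ be the orthogonal projections onto $\operatorname{span}\{\psi_j^\pm,\psi_k^\pm\}$. Put $\rho=\sum_{i=j,k}\|\psi_i^+-\psi_i^-\|$, so that $\rho^2=o(\varepsilon)$ by (19). The remainders $v^\perp=(1-\Pi^+)v$ and $w^\perp=(1-\Pi^-)w$ satisfy, in $L^2$,

$$(H^+-\Lambda)v^\perp=\omega w^\perp+O(\rho),\qquad(H^--\Lambda)w^\perp=\omega v^\perp+O(\rho).$$

Their norms are $O(\rho)$. Otherwise, normalization and Lemma 2 would give a nonzero solution of the limiting system at $\omega_0$ with both components orthogonal to $\varphi_j$ and $\varphi_k$. There is no such solution.

Put $v_i=\langle v,\psi_i^+\rangle$ and $w_i=\langle w,\psi_i^-\rangle$, and set

$$\omega_1=\Lambda_j^--\Lambda,\qquad\omega_2=\Lambda-\Lambda_k^-,\qquad a=\sqrt{\lambda_j\lambda_k}.$$

By (18) and (19), up to errors $o(\varepsilon)$,

$$\Lambda_i^+-\Lambda_i^-=\varepsilon\lambda_i,\qquad\langle\psi_i^+,\psi_i^-\rangle=1,\qquad\langle\psi_j^+,\psi_k^-\rangle=-\langle\psi_k^+,\psi_j^-\rangle=\frac{\varepsilon a}{2\omega_0}.$$

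Project Eq. (8) onto these modes. The remainders contribute only $O(\rho^2)$; for example, $\langle w^\perp,\psi_i^+\rangle=\langle w^\perp,\psi_i^+-\psi_i^-\rangle$. Again up to $o(\varepsilon)$, we obtain

$$\begin{aligned}(\omega_1+\varepsilon\lambda_j)v_j&=\omega w_j+\tfrac12\varepsilon a\,w_k,&\qquad\omega_1w_j&=\omega v_j-\tfrac12\varepsilon a\,v_k,\\(-\omega_2+\varepsilon\lambda_k)v_k&=\omega w_k-\tfrac12\varepsilon a\,w_j,&-\omega_2w_k&=\omega v_k+\tfrac12\varepsilon a\,v_j .\end{aligned}$$

Add the first two equations and subtract the last two. With $\nu_i=2(\omega-\omega_i)/\varepsilon$, this gives

$$\nu_1(X+o(1))=\lambda_jX+aY+o(1),\qquad\nu_2(Y+o(1))=-aX-\lambda_kY+o(1). \tag{26}$$

The terms containing $\theta$ in (20) cancel at a resonance, so

$$\nu_1-\nu_2=\frac2\varepsilon(2\Lambda_n^--\Lambda_j^--\Lambda_k^-)=d_{jk}+o(1). \tag{27}$$

*Step 3: stability.* For the unstable eigenvectors of Step 1, $|X|=|Y|\ne0$. Equations (26) and (27) then force

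$$d_{jk}\to\lambda_j+\lambda_k+\sqrt{\lambda_j\lambda_k}\Big(\frac YX+\frac XY\Big)\in J_{jk}.$$

This proves Theorem 3(a).

If $\alpha$ is fixed, then $d_{jk}=0$ for every resonant pair. But $0\notin J_{jk}$, because $\lambda_j\ne\lambda_k$. Hence no sequence of unstable states $u_n$ with $P\to0$ exists. This proves Theorem 2, including the case $\alpha=2$.

*Step 4: instability.* With $R^\pm=(H^\pm+1)^{-1}$, Eq. (8) is equivalent to $F(\omega)(v,w)^T=0$, where

$$F(\omega)=1-\begin{pmatrix}(\Lambda+1)R^+&\omega R^+\\ \omega R^-&(\Lambda+1)R^-\end{pmatrix}.$$

By Lemma 2, $F$ converges in norm, locally uniformly in $\omega$, to the identity minus a compact operator. So $F$ is eventually Fredholm of index zero near $\omega_0$. The limit is invertible in a punctured disk around $\omega_0$, but not at $\omega_0$.

If $F$ were invertible throughout a small closed disk, the maximum principle for $F^{-1}$ would bound $F(\omega_0)^{-1}$ uniformly, which is impossible. Hence there are eigenvalues $\omega\to\omega_0$, and Step 2 applies.

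If $d_{jk}\to d\in\mathbb R$, then (26) and (27) show that $\nu_1$ is bounded. Its limit points are eigenvalues of

$$\begin{pmatrix}\lambda_j&a\\-a&d-\lambda_k\end{pmatrix}.$$

For $d$ interior to $J_{jk}$, their imaginary parts are $\pm\frac12\sqrt{4a^2-(d-\lambda_j-\lambda_k)^2}$. Since $\operatorname{Im}\Omega=\varepsilon\operatorname{Im}\nu_1/(4L^\alpha)$, this proves (11).

*Step 5: every excited family has a tongue.* Let $\Delta(\alpha)=2\lambda_n(\alpha)-\lambda_0(\alpha)-\lambda_{2n}(\alpha)$. This function is continuous, and $\Delta(2)=-\pi^2n^2/2<0$.

For $n\ge3$, Lemma 1 gives

$$\Delta(\alpha)\ge(\pi/2)^\alpha\big[2n^\alpha-1-(2n+1)^\alpha\big].$$

The right side is positive for small $\alpha$, because $n^2>2n+1$.

For $n=1,2$ we use the published two-sided bounds at $\alpha=1$ [13]. With errors below $10^{-3}$, they give

$$\lambda_0=1.158,\qquad\lambda_1=2.755,\qquad\lambda_2=4.317,\qquad\lambda_4=7.460 .$$

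Thus $\Delta(1)>0$ in both cases.

For every $n\ge1$, therefore, $\Delta$ has a zero $\alpha_0\in(0,2)$ which is approached by indices with $\Delta(\alpha)>0$. Along these indices choose $L=\alpha(\lambda_0+\lambda_{2n})/(2\Delta(\alpha))$. Then $L\to\infty$, and $d_{2n,0}$ is the midpoint of $J_{2n,0}$. This proves Theorem 3(c). ∎

## 4. Conclusion

The self-defocusing trap supports spectrally stable solitons with any prescribed number of nodes, at every Lévy index. At low power they approach the modes of a box of half-width about $\frac12\ln(1/P)$. For $0<\alpha<2$, instability can reach zero power only at resonances $\lambda_j+\lambda_k=2\lambda_n$ of that box. It does so in tongues with the explicit asymptotic boundaries $d_{jk}=(\sqrt{\lambda_j}\pm\sqrt{\lambda_k})^2$, which miss the resonant index itself. The fundamental soliton is stable throughout the parameter plane.

The thresholds $P_n(\alpha)$ are not estimated here and may be very small. Theorem 2 is therefore compatible with the excited-state instabilities computed in Ref. [7] at powers of order one. Explicit thresholds, nonlinear stability of the excited states, and the corresponding two-dimensional problem are left open.

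## Appendix. Proof of Lemma 1

No novelty is claimed for this lemma. Simplicity is proved in Ref. [14]. Formula (9), up to sign, follows from the boundary regularity and Pohozaev identity of Ros-Oton and Serra [11,15]. For the eigenvalue bracketing see Ref. [16], and for nodal counts see Ref. [17]. We derive the remaining statements in the form needed above, using an idea from Kwaśnicki's half-line analysis [18]. The case $\alpha=2$ is explicit, so let $\alpha<2$.

*Bounds and parity.* We have $A=c\int_0^\infty[1-t^2(t^2-\partial^2)^{-1}]\,t^{\alpha-1}dt$. The compression of $(t^2-\partial^2)^{-1}$ to $I$ is a Robin resolvent, which lies between the Dirichlet and Neumann resolvents. Hence $A_I$ lies between the $s$-th powers of the Neumann and Dirichlet Laplacians. The min–max principle in each parity class, together with simplicity, gives the bounds and the alternating parity.

*Moments.* Drop the index $j$ and put $k=\lambda^{1/\alpha}$. Suppose that $\varphi$ is orthogonal to both solutions of $h''=t^2h$ for some $t\ge0$. Then $\varphi=(t^2-\partial^2)\chi$ with $\chi\in H^{2+s}$ supported in $\bar I$. Testing the eigenvalue equation with $-\chi''-k^2\chi$ gives

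$$\int(|p|^\alpha-k^\alpha)(p^2-k^2)(p^2+t^2)\,|\hat\chi(p)|^2\,dp=0 ,$$

which is impossible. By parity, $M(t)\ne0$ for $t>0$, and the relevant one of $M(0),M'(0)$ is nonzero. Choose the sign of $\varphi$ so that $M(t)>0$ for $t>0$.

*The exterior source.* The distribution $(A-\lambda)\varphi+f$ is supported at $\pm1$. Since $|\varphi|\le C(1-|y|)_+^s$, its action on bumps of width $\rho$ centered there is $O(\rho^{1-s})$. It therefore vanishes. For $y>1$,

$$f(y)=\frac{c_\alpha}{\Gamma(1+\alpha)}\int_0^\infty t^\alpha e^{-ty}M(t)\,dt>0 .$$

*Zeros.* Let $B(\zeta)=(\zeta-k^2)/(\zeta^s-k^{2s})$. Its reciprocal is the Stieltjes function

$$\frac1{B(\zeta)}=\frac{\sin\pi s}\pi\int_0^\infty\frac{t^s\,dt}{(\zeta+t)(k^2+t)} .$$

The reciprocal of a nonzero Stieltjes function is a complete Bernstein function [19]. Thus

$$B(\zeta)=B_0+B_1\zeta+\int_0^\infty\frac{\zeta}{\zeta+t^2}\,\sigma(dt),\qquad\int\frac{\sigma(dt)}{1+t^2}<\infty ,$$

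with a nonzero positive measure $\sigma$. Restrict the identity $(-\partial^2-k^2)\varphi=-B(-\partial^2)f$ to $I$, where $f=0$. It gives $\varphi=T-N$, where

$$N(y)=\int_0^\infty\frac{t\,S(ty)}{t^2+k^2}\Big(\int_1^\infty e^{-t\xi}f(\xi)\,d\xi\Big)\sigma(dt).$$

For even $j$, $S=\cosh$ and $T$ is a multiple of $\cos ky$. For odd $j$, $S=\sinh$ and $T$ is a multiple of $\sin ky$. On $(0,1)$, the function $N$ is positive, increasing and convex, and $N(1^-)=T(1)>0$.

Thus $\varphi<0$ wherever $T\le0$ in $(0,1)$. On each component of $\{T>0\}\cap(0,1)$, $\varphi$ is strictly concave. It is also positive somewhere on that component. At a crest of $T$ this follows from $T\ge T(1)>N$. On the last component, concavity gives $\varphi\ge-C(1-y)$, so the nonzero limit in (9) is positive because $s<1$.

It follows that each zero of $T$ in $(0,1)$ corresponds to exactly one zero of $\varphi$, that this zero is simple, and that there are no others. For odd $j$ the zero at the origin is also simple. This follows from concavity if $T'(0)>0$, and from $\varphi'(0)=T'(0)-N'(0)<0$ otherwise. Finally, $j\pi/2\le k\le(j+1)\pi/2$ implies that $T$ has exactly $j$ zeros in $I$. ∎
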